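\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\mathcal{C}_\theta}
\newcommand{\St}{\mathbb{S}^n_\theta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Capillary hypersurfaces of prescribed curvature]
{Convex capillary hypersurfaces of prescribed curvature:
non-symmetric data and all contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strictly convex capillary hypersurfaces in
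$\overline{\R^{n+1}_+}$ whose $k$-th Weingarten curvature is a given
function $f$ of the normal. For every contact angle $\theta\in(0,\pi)$,
we show that every positive smooth $f$ is realized up to the exponential
of a linear function. For $\theta<\pi/2$ no such factor is needed if $f$
is invariant under a subgroup of $O(n)$ with no nonzero fixed vector.
This contains the theorem of Mei, Wang and Weng for even data and acute
angles. For $\theta=\pi/2$ the same holds if
$\n_\mu\log f>-2k/\sqrt{n-k}$ on the boundary, and this constant is
sharp. For every $\theta\ge\pi/2$ there are even data with no solution,
so the expected extension of their theorem to obtuse angles is false.
We also show that the Minkowski condition does not imply solvability
when $k<n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and motivation}
Let $n\ge2$ and $\theta\in(0,\pi)$, and identify $\R^n$ with
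$\p\R^{n+1}_+$. A smooth, compact, properly embedded hypersurface
$\Sigma\subset\overline{\R^{n+1}_+}$ with outer normal $\nu$ is
\emph{capillary} if $\ip{\nu}{E_{n+1}}=\cos\theta$ along
$\p\Sigma\subset\R^n$. It is \emph{strictly convex} if it bounds a convex
body together with a domain of $\R^n$ and its principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$ are positive up to the boundary. In
that case the capillary Gauss map $\widetilde\nu=\nu-\cos\theta E_{n+1}$
is a diffeomorphism onto
\[
 \Ct=\{\xi\in\overline{\R^{n+1}_+}:|\xi+\cos\theta E_{n+1}|=1\},
\]
see \cite[Lemma 2.2]{MWWX}. We write $\mu$ for the outer unit conormal of
$\p\Ct$, and $W_k=\sigma_k(\kappa)$.

\medskip
\noindent\textbf{Problem.} \emph{For which positive $f\in C^\infty(\Ct)$
is there a strictly convex capillary hypersurface with}
\begin{equation}\label{cur}
 W_k(\widetilde\nu^{-1}(\xi))=f(\xi),\qquad \xi\in\Ct\ ?
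\end{equation}

For closed hypersurfaces, Guan--Guan \cite{GG} proved existence when $f$
is invariant under a group without fixed points. Sheng--Trudinger--Wang
\cite{STW} treated general $f$ up to an exponential factor, which for the
Gauss curvature appears in Chou--Wang \cite{CW}. In the capillary setting
with $k=n$ and $\theta\le\pi/2$, Mei--Wang--Weng \cite{MWW1} showed that
\eqref{cur} is solvable exactly when
\begin{equation}\label{mink}
 \int_{\Ct}\xi_\alpha f^{-1}=0,\qquad 1\le\alpha\le n.
\end{equation}
For $k<n$ they obtained the following result \cite[Theorem 1.1]{MWW2}.

\medskip
\noindent\textbf{Theorem A.} \emph{If $\theta<\pi/2$, $1\le k\le n-1$ and
$f$ is capillary even, that is, $f(-\xi',\xi_{n+1})=f(\xi',\xi_{n+1})$,
then \eqref{cur} has a solution.}
\medskip

The statement in \cite{MWW2} also includes $\theta=\pi/2$, a case to
which we return after Theorem~\ref{thm-example}. The authors expect the
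result to persist for $\theta>\pi/2$. They also ask for a priori
estimates without evenness, and whether \eqref{mink} is sufficient when
$k<n$.

Since then, $L_p$ versions of Theorem A have been proved in
\cite{MWW3,HI}, for acute angles and, when $1\le p<k+1$, for even data.
For $k=n$ and acute angles, Mei--Weng \cite{MW} realized arbitrary data
up to an exponential factor by means of a flow. For the related
Christoffel--Minkowski problems, curvature estimates at obtuse angles are
listed as open in \cite{MWW3,MWZ}.

\subsection{Main results}
For $a\in\R^n$ and $t\in\R$ we consider
\begin{equation}\label{wcur}
 W_k(\widetilde\nu^{-1}(\xi))=e^{\ip{a}{\xi}-t\xi_{n+1}}f(\xi),
 \qquad \xi\in\Ct.
\end{equation}
The group $O(n)$ acts on the first $n$ coordinates, and we call
$O(n)$-invariant functions \emph{rotational}. Lipschitz constants refer
to the Euclidean distance.

\begin{thm}\label{main}
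Let $1\le k\le n$ and $\theta\in(0,\pi)$. Let $f\in C^\infty(\Ct)$ be
positive and invariant under a subgroup $G\subset O(n)$, which may be
trivial. Assume one of the following:
\begin{enumerate}
\item $\theta<\pi/2$, and $t\in\R$ is arbitrary;
\item $\theta=\pi/2$, and $t+\n_\mu\log f>-2k/\sqrt{n-k}$ on $\p\Ct$
(no condition if $k=n$);
\item $\theta>\pi/2$, and $t\ge t_0$ for a suitable constant
$t_0=t_0(n,k,\theta,\|\log f\|_{C^2})$.
\end{enumerate}
Then there are a vector $a\in\R^n$, fixed by $G$ and with
$|a|\le\Lip(\log f)$, and a $G$-invariant strictly convex capillary
hypersurface satisfying \eqref{wcur}.
\end{thm}

Taking $t=0$ gives the capillary counterpart of the theorem of
Guan--Guan. Theorem~A is the case $G=\{\pm I\}$.

\begin{cor}\label{cor}
Suppose that $f$ is invariant under a subgroup of $O(n)$ that fixes no
nonzero vector of $\R^n$. Then \eqref{cur} is solvable if $\theta<\pi/2$,
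or if $\theta=\pi/2$ and $\n_\mu\log f>-2k/\sqrt{n-k}$ on $\p\Ct$.
\end{cor}

The vector $a$ cannot be omitted in general: by
Corollary~\ref{cor-refl}, Eq.~\eqref{cur} is never solvable for
$f=e^{\xi_1}$. The proof of Theorem~\ref{main} also yields a uniqueness
statement with no smallness assumption.

\begin{thm}\label{thm-unique}
Let $1\le k\le n$ and $\theta\in(0,\pi)$. If $n=2$, or if $f$ is
rotational, then \eqref{cur} has at most one solution up to horizontal
translation.
\end{thm}

Our last theorem shows that the division into three cases in
Theorem~\ref{main} is necessary, and it answers the question about
\eqref{mink}.

\begin{thm}\label{thm-example}\
\begin{enumerate}
\item Let $\theta=\pi/2$, $1\le k\le n-1$ and $c\ge 2k/\sqrt{n-k}$. There
is a positive smooth rotational $f$ with $\n_\mu\log f=-c$ on $\p\Ct$
such that \eqref{wcur} with $t=0$ has no solution for any $a\in\R^n$.
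\item Let $\theta>\pi/2$ and $1\le k\le n$. For every positive smooth $f$
there is $t_1\in\R$ such that \eqref{wcur} has no solution for any
$t\le t_1$ and $a\in\R^n$.
\item Let $\theta\in(0,\pi)$ and $1\le k\le n-1$. There is a positive
smooth $f$ satisfying \eqref{mink} for which \eqref{cur} has no solution.
\end{enumerate}
\end{thm}

No symmetry is assumed of the solutions excluded here. Applying (2) to
$f\equiv1$ and combining it with (1) and Corollary~\ref{cor}, we see that
for $k<n$,
\begin{center}
\emph{Eq.~\eqref{cur} is solvable for all capillary even $f$ if and only
if $\theta<\pi/2$.}
\end{center}
In particular, the endpoint $\theta=\pi/2$ in \cite[Theorem 1.1]{MWW2}
needs an additional hypothesis. The estimates of that paper are proved
for $\theta<\pi/2$, and the reflection of $f$ across the equator is in
general only Lipschitz. (The later paper \cite{MWW3} notes that the
reflection argument is for data with a smooth even extension.) For $n=2$
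and $k=1$ an explicit counterexample is
$f=e^s(1+2s-s^2)/(1+s-s^2)$, where $s=\xi_{n+1}$.

We do not claim that $a$ is unique, and for obtuse angles we do not
decide solvability when $t_1<t<t_0$.

\subsection{Outline of the proof}
We bound the principal radii directly, without a $C^0$ estimate. As in
\cite{LTU,MWW2}, the bound is first reduced to the double normal
derivative of the support function on the boundary. Multiplying the
largest radius by $1+\ip{\nu}{E_{n+1}}$ makes this reduction valid for
all angles. The double normal derivative is, up to a constant factor, the
normal derivative of the height function of $\Sigma$. The height solves a
Dirichlet problem on the cap, and we compare it with rotational barriers,
one for each case of Theorem~\ref{main}. For obtuse angles this gives
only a gap estimate: radii bounded by $t^3$ are in fact bounded by
$Ct^2$. That is enough for a degree argument in which the angle is also
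deformed. The vector $a$ is controlled by a reflection lemma, which also
reduces Theorem~\ref{thm-example}\,(1) to an ODE.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} contains the basic identities, the reflection lemma
and a linear rigidity lemma. The curvature estimates are in
Section~\ref{sec3}. Theorems~\ref{main} and~\ref{thm-unique} are proved
in Section~\ref{sec4}, and Theorem~\ref{thm-example} in
Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout this section, $1\le k\le n$ and $\theta\in(0,\pi)$.

\subsection{Elementary symmetric functions}
We write $(\kappa|i)$ for the vector $\kappa$ with the $i$-th entry
removed, and $H_j=\sigma_j/\binom nj$. For a positive definite matrix $A$
with eigenvalues $\lambda_i=1/\kappa_i$, let
\[
 F(A)=\sigma_k(A^{-1})^{-1/k}
 =\Big(\frac{\sigma_n(A)}{\sigma_{n-k}(A)}\Big)^{1/k},\qquad
 F^{ij}=\frac{\p F}{\p A_{ij}},\qquad \mathcal F=\sum_iF^{ii}.
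\]
If $A$ is diagonal, then so is $(F^{ij})$, and
\begin{equation}\label{weights}
 F^{ii}=F\omega_i\kappa_i,\qquad
 \omega_i\coloneqq\frac{\kappa_i\sigma_{k-1}(\kappa|i)}{k\sigma_k(\kappa)}
 \in\Big(0,\frac1k\Big],\qquad \sum_i\omega_i=1.
\end{equation}
The function $F$ is homogeneous of degree one and concave
\cite[Chapter XV]{L}. Hence
$\mathcal F\ge F(I)=\binom nk^{-1/k}\eqqcolon c_0$, and
\begin{equation}\label{T}
 T\coloneqq\frac{\mathcal F}{F}=\sum_i\omega_i\kappa_i
 \qquad\text{satisfies}\qquad \frac{c_0}{F}\le T\le\max_i\kappa_i.
\end{equation}
For diagonal $A$ and symmetric $B$ one has (see, e.g., \cite{An})
\[
 F^{ij,pq}B_{ij}B_{pq}
 =\sum_{i,j}\frac{\p^2F}{\p\lambda_i\p\lambda_j}B_{ii}B_{jj}
 +\sum_{i\ne j}\frac{F^{ii}-F^{jj}}{\lambda_i-\lambda_j}B_{ij}^2,
\]
where the quotients are understood as limits if $\lambda_i=\lambda_j$. By
concavity, the first sum and all the quotients are nonpositive. So if
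$\lambda_1$ is the largest eigenvalue, then
\begin{equation}\label{conc}
 -F^{ij,pq}B_{ij}B_{pq}\ge\frac2{\lambda_1}\sum_i(F^{ii}-F^{11})B_{1i}^2.
\end{equation}

\subsection{The support function}
From now on we identify $\Ct$ with
\[
 \St=\{x=(x',s)\in\mathbb S^n:s\ge\cos\theta\}
\]
by $x=\xi+\cos\theta E_{n+1}$, and we denote the round metric by
$\sigma$. The point $s=1$ is the \emph{pole}. We have $|\n s|^2=1-s^2$
and $\n^2s=-s\sigma$, and $\n s=-\sin\theta\,\mu$ on $\p\St$. For
$h\in C^\infty(\St)$ put
\[
 A=A[h]=\n^2h+h\sigma,\qquad X=\n h+hx,\qquad
 z=\ip{X}{E_{n+1}}=\ip{\n h}{\n s}+sh.
\]
Then $dX=A$, the tensor $\n A$ is totally symmetric, and in an
orthonormal frame
\begin{gather}
 A_{11ii}=A_{ii11}+A_{11}-A_{ii},\label{comm}\\
 \n z=A\n s,\qquad z_{ij}=A_{ijl}s_l-sA_{ij}.\label{z}
\end{gather}
The \emph{Robin condition} $\n_\mu h=\cot\theta\,h$ says that $z=0$ on
$\p\St$. It holds for the functions $\ip bx$ with $b\in\R^n$, which have
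$A=0$, and for $\ell=1-s\cos\theta>0$, which has $A=\sigma$.

Under the Robin condition $\n z$ is normal to $\p\St$, so $\mu$ is an
eigenvector of $A$ by \eqref{z}. Let $Y$ be a unit vector field tangent
to $\p\St$. Differentiating $A(Y,\mu)=0$ along $Y$ and using
$\n_Y\mu=\cot\theta\,Y$ gives the known identity (cf.\ \cite{MWW1,MW})
\begin{equation}\label{bdry}
 (\n_\mu A)(Y,Y)=\cot\theta\,\big(A_{\mu\mu}-A(Y,Y)\big).
\end{equation}

We call $h$ \emph{admissible} if it satisfies the Robin condition and
$A>0$ on $\St$. The support function of a strictly convex capillary
hypersurface is admissible, and the eigenvalues of $A$ are the principal
radii \cite[Section 2]{MWWX}. Since $\St$ need not be convex, we include
a proof of the converse.

\begin{lem}\label{embed}
If $h$ is admissible, then $X$ parametrizes a strictly convex capillary
hypersurface with outer normal $x$.
\end{lem}

\begin{proof}
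The map $X$ is an immersion with normal $x$. Since $\ip{\n z}{\n s}>0$
away from the pole, we have $z>0$ in the interior. It remains to show
that for each $x_0\in\St$, the function $\chi=\ip X{x_0}$ attains its
maximum only at $x_0$. We have $\n\chi=Ax_0^\top$. So the only possible
interior critical points are $\pm x_0$, and $-x_0$ would be a strict
local minimum.

Suppose that a boundary point $x=(\sin\theta\,E,\cos\theta)\ne x_0$ is a
maximum point. Then $x_0^\top$ is a nonnegative multiple of $\mu$, so
$x_0=(\sin\vartheta\,E,\cos\vartheta)$ with
$\theta<\vartheta\le\theta+\pi$. As $x_0\in\St$, this forces
$\sin\vartheta<0$. The immersion $X|_{\p\St}$ into $\R^n$ has positive
principal curvatures and outer normal $E$ at $x$. Therefore
$\chi|_{\p\St}=\sin\vartheta\,\ip XE$ has a strict local minimum at $x$,
a contradiction.
\end{proof}

We therefore study admissible solutions of
\begin{equation}\label{eq}
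 \sigma_k(A[h]^{-1})=g,\qquad\text{equivalently}\qquad
 F(A[h])=\varphi\coloneqq g^{-1/k},
\end{equation}
where $g$ is smooth and positive. A constant factor in $g$ can be removed
by scaling $h$. Adding $\ip bx$ to $h$, with $b\in\R^n$, is a horizontal
translation. We keep track of translations by
\[
 \ma(h)\coloneqq\int_{\St}h\,x'\in\R^n.
\]
Note that $\ma(\ell)=0$ and $\ma(\ip bx)=c_\theta b$ with $c_\theta>0$.

\subsection{A reflection lemma}
The following is a form of Alexandrov's reflection principle for support
functions.

\begin{lem}\label{refl}
Let $E\in\R^n$ be a unit vector, $\rho=\ip xE$ and $\hat x=x-2\rho E$.
Let $h$ be an admissible solution of \eqref{eq}, and suppose that
$g(x)\le g(\hat x)$ wherever $\rho>0$. Then $h(x)-h(\hat x)$ is a
constant multiple of $\rho$. In particular, $g(x)=g(\hat x)$ for all $x$.
\end{lem}

\begin{proof}
In this proof, ``even'' and ``odd'' refer to $x\mapsto\hat x$. Let
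$\hat h(x)=h(\hat x)$. Since $h-\hat h$ is odd, $q=(h-\hat h)/\rho$
extends to a smooth even function on $\St$. The Robin condition gives
$\n_\mu q=0$. The tensor
\[
 Q^{ij}=\int_0^1F^{ij}\big(\tau A[h]+(1-\tau)A[\hat h]\big)\,d\tau
\]
is smooth, positive definite and invariant under the reflection. For a
smooth even function $\zeta$ put
\[
 M\zeta=Q^{ij}\zeta_{ij}+\frac2\rho\,Q^{ij}\rho_i\zeta_j.
\]
This is smooth on $\St$, because $Q^{ij}\rho_i\zeta_j$ is odd. From
$\rho\,Mq=Q^{ij}A_{ij}[\rho q]=\varphi(x)-\varphi(\hat x)$ we get
$Mq\ge0$.

We note that $M\zeta\le0$ at any interior maximum point of $\zeta$. This
is clear if $\rho\ne0$. If $\rho=0$, then $\n\rho=E$ is an eigenvector of
$Q$, and the second term of $M\zeta$ equals
$2Q(E,E)\n^2\zeta(E,E)\le0$.

Suppose that $q$ is not constant. By the strong maximum principle and
Hopf's lemma on $\{\rho>0\}$, it attains its maximum only on
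$\{\rho=0\}$. On this set $M(\rho^2)=6Q(E,E)>0$. Let $\zeta=N\rho^2+s$.
If $N$ is large and then $\delta$ is small, we have in
$\{|\rho|<\delta\}$
\[
 M\zeta>0,\qquad\text{and}\qquad
 \n_\mu\zeta=2N\cot\theta\,\rho^2-\sin\theta<0\ \text{ on }\p\St.
\]
For small $\varepsilon>0$, the maximum of $q+\varepsilon\zeta$ is
attained in $\{|\rho|<\delta\}$. The first inequality excludes an
interior maximum, and the second excludes a boundary maximum. Hence $q$
is constant, and $A[h]=A[\hat h]$.
\end{proof}

\begin{cor}\label{cor-refl}
Let $h$ be an admissible solution of \eqref{eq} with
$g=e^{\ip ax}g_0f$, where $a\in\R^n$, the functions $g_0,f$ are positive
and smooth, and $g_0$ is rotational. Then $|a|\le\Lip(\log f)$. If
$f\equiv1$, then $a=0$ and $h$ is rotational after a horizontal
translation.
\end{cor}

\begin{proof}
If $|a|>\Lip(\log f)$, take $E=-a/|a|$. Where $\rho>0$ we have
\[
 \log g(\hat x)-\log g(x)\ge2\rho\,\big(|a|-\Lip(\log f)\big)>0,
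\]
contrary to Lemma~\ref{refl}. If $f\equiv1$, then $a=0$ and the lemma
applies to every $E$. After a translation, $\n h=0$ at the pole. The
constant in the lemma then vanishes for every $E$, and reflections
generate $O(n)$.
\end{proof}

\subsection{A linear rigidity lemma}
For $n=2$, the next argument is the classical maximum principle for the
gradient, which underlies Alexandrov's uniqueness theorem for closed
surfaces.

\begin{lem}\label{rigid}
Let $w\in C^\infty(\St)$ satisfy the Robin condition and
$Q^{ij}A_{ij}[w]=0$, where $Q$ is smooth and positive definite. If
$Q=\sigma$, or $n=2$, or $w$ is rotational, then $w=\ip bx$ for some
$b\in\R^n$.
\end{lem}

\begin{proof}
Let $A$ and $z$ be formed from $w$. By \eqref{z} and the differentiated
equation,
\[
 Q^{ij}z_{ij}=-(\n_lQ^{ij})s_lA_{ij}.
\]
The right side vanishes if $Q=\sigma$. In the other two cases let
$e_n=\n s/|\n s|$ away from the pole. The restriction of $A$ to
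$e_n^\perp$ is a multiple of the metric, so $Q^{ij}A_{ij}=0$ gives
$|A|\le C|Ae_n|$, that is, $|\n s||A|\le C|\n z|$.

In all cases $|Q^{ij}z_{ij}|\le C|\n z|$. Since $z=0$ on $\p\St$, the
maximum principle gives $z\equiv0$. This means that $w/|x'|$ is constant
along meridians. So $w$ is a positively $1$-homogeneous function of $x'$.
It is differentiable at the pole, and hence linear.
\end{proof}

\section{A priori estimates}\label{sec3}

In this section $h$ is an admissible solution of \eqref{eq},
$1\le k\le n$, and $\lmax$ is the largest eigenvalue of $A$. Our goal is
the following theorem.

\begin{thm}\label{est}\
\begin{enumerate}
\item If $\theta<\pi/2$, then
$\lmax\le C(n,k,\theta)\,\|\varphi\|_{C^0}(1+\|\n\log g\|_{C^1})^2$.
\item Let $\theta=\pi/2$ and $\|\log g\|_{C^2}\le K$. Suppose that
$\n_\mu\log g\ge-k\gamma$ on $\p\St$, where $\gamma>0$ and
$(n-k)\gamma^2<4$. Then $\lmax\le C(n,k,K,\gamma)$.
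\item Given $\theta_*\in(\pi/2,\pi)$ and $K>0$, there are $t_*$ and $C$,
depending only on $n,k,\theta_*,K$, with the following property. If
$\theta\in[\pi/4,\theta_*]$, $t\ge t_*$,
$\|\log g-t(1-s)\|_{C^2}\le K$ and $\lmax\le t^3$ on $\St$, then
$\lmax\le Ct^2$ on $\St$.
\end{enumerate}
\end{thm}

We begin with an interior estimate of Pogorelov type. The use of
\eqref{conc} for the third order terms is standard, see for instance
\cite{SUW}.

\begin{lem}\label{interior}
Let $0<b\le1$ and $v=s+b$. If $v\lmax$ has a positive maximum at an
interior point, then at that point
\[
 v\lmax\le\frac6{c_0b}\big(\varphi+|\n^2\varphi|\big).
\]
\end{lem}

\begin{proof}
Choose an orthonormal eigenbasis of $A$ at the point with
$\lambda_1=\lmax$, and extend it by parallel transport along radial
geodesics. Then $\log v+\log A_{11}$ has a local maximum. Since
$\n^2v=(b-v)\sigma$, we get $A_{11i}=-\lambda_1v_i/v$ and
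\[
 0\ge\frac1{\lambda_1}F^{ii}A_{11ii}+\Big(\frac bv-1\Big)\mathcal F
 -\frac2{v^2}F^{ii}v_i^2.
\]
Differentiate \eqref{eq} twice in the direction $e_1$. By \eqref{comm}
and \eqref{conc} with $B=\n_1A$,
\[
 F^{ii}A_{11ii}\ge\varphi_{11}-\varphi+\lambda_1\mathcal F
 +\frac{2\lambda_1}{v^2}\sum_i(F^{ii}-F^{11})v_i^2.
\]
Combining the two inequalities and multiplying by $\lambda_1v^2$ gives
\[
 b\mathcal F\,v\lambda_1\le v^2(\varphi-\varphi_{11})
 +2\lambda_1F^{11}|\n v|^2.
\]
Now use $\mathcal F\ge c_0$, $v\le2$, $|\n v|\le1$ and
$\lambda_1F^{11}=\omega_1\varphi\le\varphi$.
\end{proof}

The choice $b=1$ handles the tangential directions on the boundary,
whatever the sign of $\cot\theta$.

\begin{lem}\label{reduce}
For every $\theta\in(0,\pi)$,
\[
 (1+s)\lmax\le\max\Big\{\frac6{c_0}\max_{\St}
 \big(\varphi+|\n^2\varphi|\big),\ 2\max_{\p\St}A_{\mu\mu}\Big\}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{interior}, it suffices to exclude that $(1+s)\lmax$ attains
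its maximum at a boundary point where $A_{\mu\mu}<\lmax$. At such a point
$\lmax=A(Y,Y)$ for a unit vector $Y$ tangent to $\p\St$. Extend $Y$ by
parallel transport along the meridian. Then \eqref{bdry} gives
\begin{align*}
 0\le\n_\mu\log\big((1+s)A(Y,Y)\big)
 &=\cot\theta\Big(\frac{A_{\mu\mu}}{\lmax}-1\Big)
   -\frac{1-\cos\theta}{\sin\theta}\\
 &=\frac1{\sin\theta}\Big(\cos\theta\,\frac{A_{\mu\mu}}{\lmax}-1\Big)<0,
\end{align*}
a contradiction.
\end{proof}

To bound $A_{\mu\mu}$, we compare the height $z$ with a function of $s$.

\begin{lem}\label{barrier}
Let $y=y(s)$ be smooth and positive on $[\cos\theta,1]$. Suppose that
$\max_{\p\St}A_{\mu\mu}>1/y(\cos\theta)$. Then there are an interior
point and an ordering of the eigenvalues $\kappa_i$ of $A^{-1}$ at that
point such that
\begin{equation}\label{star}
 (1-s^2)\,\omega_n\frac{y'}y+s\Big(\frac Ty-1\Big)
 \le\frac1k\ip{\n\log g}{\n s},
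\end{equation}
and such that $\kappa_n=y$ if $s<1$.
\end{lem}

\begin{proof}
Let $\psi(s)=\int_{\cos\theta}^s1/y$. On $\p\St$ we have $z-\psi=0$ and
$\n_\mu(z-\psi)=-\sin\theta\,(A_{\mu\mu}-1/y)$. The latter is negative
somewhere, so $z-\psi$ has a positive interior maximum. There
$A\n s=\n s/y$ by \eqref{z}. Choose an eigenbasis of $A$, with
$e_n=\n s/|\n s|$ if $s<1$. By \eqref{z} and \eqref{eq},
\[
 \ip{\n\varphi}{\n s}-s\varphi=F^{ij}z_{ij}\le F^{ij}\psi_{ij}
 =-(1-s^2)F^{nn}\frac{y'}{y^2}-\frac sy\,\mathcal F.
\]
Dividing by $\varphi$ and using \eqref{weights} and \eqref{T} gives
\eqref{star}.
\end{proof}

The sharp constant for $\theta=\pi/2$ comes from the following algebraic
fact.

\begin{lem}\label{alg}
Let $K,m>0$ with $(n-k)m<1$. There is $\delta_0=\delta_0(n,k,K,m)>0$ with
the following property. If $\kappa\in(0,\infty)^n$,
$|\log\sigma_k(\kappa)|\le K$ and $\kappa_n\le\delta_0$, then
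$P\coloneqq\omega_n/\kappa_n$ satisfies $P\ge\delta_0$ and $PT\ge m$.
\end{lem}

\begin{proof}
Write $g=\sigma_k(\kappa)$ and $\kappa'=(\kappa|n)$. Then
$\sigma_{k-1}(\kappa')=kgP$ and $\sigma_k(\kappa')=g(1-kP\kappa_n)$. If
$k=1$, then $P=1/g$. If $k\ge2$ and $\kappa_n\le1$, Maclaurin's
inequality gives
$g\le C\sigma_{k-1}(\kappa')^{k/(k-1)}+\sigma_{k-1}(\kappa')$. In both
cases $P$ has a positive lower bound.

By the Cauchy--Schwarz inequality,
\begin{align*}
 k^2\sigma_k(\kappa')^2
 &=\Big(\sum_{i<n}\kappa_i\sigma_{k-1}(\kappa'|i)\Big)^2\\
 &\le\sum_{i<n}\sigma_{k-1}(\kappa'|i)\cdot
     \sum_{i<n}\kappa_i^2\sigma_{k-1}(\kappa'|i)
 \le(n-k)\,kgP\cdot kgT.
\end{align*}
That is, $(1-kP\kappa_n)^2\le(n-k)PT$. Suppose that $PT<m$. Then
$P\le me^K/c_0$ by \eqref{T}, while $(1-kP\kappa_n)^2\le(n-k)m<1$. This
is impossible if $\kappa_n$ is small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{est}}]
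We have $\varphi+|\n^2\varphi|\le C\varphi\,(1+\|\n\log g\|_{C^1})^2$. In
case (3) this is at most $Ct^2$ for $t\ge1$, since $\varphi\le e^K$. By
Lemma~\ref{reduce}, it remains to bound $A_{\mu\mu}$ on $\p\St$.

\smallskip
\textbf{Case (1).} Apply Lemma~\ref{barrier} to any constant $y$ with
$1/y<\max A_{\mu\mu}$. Since $s\ge\cos\theta>0$, \eqref{star} and
\eqref{T} give an upper bound for $1/y$. Letting
$1/y\to\max A_{\mu\mu}$, we obtain
\[
 \max_{\p\St}A_{\mu\mu}\le\frac{\|\varphi\|_{C^0}}{c_0}
 \Big(1+\frac{\|\n\log g\|_{C^0}}{k\cos\theta}\Big).
\]

\smallskip
\textbf{Case (2).} Since $\n s=-\mu$ on the boundary, there is
$C_1=C_1(K)$ with
\[
 \frac1k\ip{\n\log g}{\n s}+s\le\gamma+C_1s\qquad\text{on }\St.
\]
Choose $m>\gamma^2/4$ with $(n-k)m<1$. Then choose $\alpha\in(0,1)$ and
$\delta\in(0,\frac12)$ such that
\begin{equation}\label{choice}
 2\alpha\sqrt{(1-\delta^2)m}>\gamma+C_1\delta.
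\end{equation}
Let $\delta_0$ be given by Lemma~\ref{alg}. Fix
$\varepsilon\in(0,\delta_0/2)$ with
$\delta c_0e^{-K}>2\varepsilon(\gamma+C_1)$, and put
\[
 y=\varepsilon(s+\eta)^\alpha,
\]
where $\eta\in(0,1)$ will be chosen below. Note that $y\le2\varepsilon$
and $y'>0$.

Suppose that $\max A_{\mu\mu}>1/y(0)$, and consider the point given by
Lemma~\ref{barrier}. There $sT/y\le\gamma+C_1$ and $T\ge c_0e^{-K}$, so
$s<\delta$. Hence $\kappa_n=y\le\delta_0$, Lemma~\ref{alg} applies, and
\eqref{star} gives
\begin{equation}\label{right}
 (1-\delta^2)Py'+\frac{sT}y\le\gamma+C_1\delta.
\end{equation}
If $s\ge\alpha(s+\eta)$, then $sy'/y\ge\alpha^2$. By the AM--GM
inequality, the left side of \eqref{right} is then at least
$2\alpha\sqrt{(1-\delta^2)m}$, contrary to \eqref{choice}. Otherwise
$s+\eta<\eta/(1-\alpha)$, and so
\[
 Py'\ge\delta_0\,\varepsilon\alpha
 \Big(\frac{1-\alpha}\eta\Big)^{1-\alpha}.
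\]
This contradicts \eqref{right} if $\eta=\eta(n,k,K,\gamma)$ is small.
Thus $A_{\mu\mu}\le\varepsilon^{-1}\eta^{-\alpha}$.

\smallskip
\textbf{Case (3).} Let $K_1=3k(K+1)$. Fix
$\varepsilon\in(0,\frac23e^{-K})$ with
$c_0e^{-K-K_1}>2\varepsilon(K+1)$, and put
\[
 y=\varepsilon e^{\beta t(1-s)},\qquad
 \beta=1\ \text{ if }k=1,\qquad \beta=\tfrac23\ \text{ if }k\ge2.
\]
Suppose that $\max A_{\mu\mu}>1/\varepsilon$. Since $y\ge\varepsilon$,
Lemma~\ref{barrier} applies, and we work at the point it provides. If
$s<1$, then $\beta\omega_n\le\frac2{3k}$. For $k\ge2$ this follows from
\eqref{weights}, and for $k=1$ from $\omega_n=y/g\le\varepsilon e^K$.
Since $y'/y=-\beta t$ and $\ip{\n\log g}{\n s}\le K-t(1-s^2)$,
\eqref{star} gives
\begin{equation}\label{obtuse}
 \frac t{3k}(1-s^2)+s\Big(\frac Ty-1\Big)\le K.
\end{equation}

Assume first that $s\ge0$. Then $t(1-s)\le K_1$ and $sT/y\le K+1$. For
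$t\ge2K_1$, the first inequality gives $s\ge\frac12$ and
$y\le\varepsilon e^{K_1}$. As $T\ge c_0e^{-K}$, the second inequality
then contradicts the choice of $\varepsilon$.

Assume next that $s<0$. Then \eqref{obtuse} and \eqref{T} give
\begin{equation}\label{lower}
 \frac t{3k}\sin^2\theta_*\le K+\frac1y\max_i\kappa_i.
\end{equation}
If $k=1$, then $\max_i\kappa_i\le g\le e^Ky/\varepsilon$. If $k\ge2$, we
claim that $\max_i\kappa_i=\kappa_n=y$ for large $t$. Otherwise two of
the $\kappa_i$ are at least $y$. All of them are at least $t^{-3}$ by
hypothesis, so
\[
 e^{K+t(1-s)}\ge g\ge y^2t^{-3(k-2)}
 =\varepsilon^2e^{\frac43t(1-s)}t^{-3(k-2)}.
\]
Since $1-s>1$, this implies $\varepsilon^2e^{t/3}\le e^Kt^{3(k-2)}$,
which is false for large $t$. So for every $k$ the right side of
\eqref{lower} is bounded independently of $t$, and \eqref{lower} fails
for $t\ge t_*$ if $t_*$ is large. Thus $A_{\mu\mu}\le1/\varepsilon$.
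\end{proof}

A bound for $\lmax$ gives all the remaining estimates.

\begin{lem}\label{higher}
If $\lmax\le\Lambda$ and $|\ma(h)|\le L$, then $A\ge C^{-1}\sigma$ and
$\|h\|_{C^4}\le C$. Here $C$ depends only on $n,k,\Lambda,L$,
$\|\log g\|_{C^3}$ and a compact subinterval of $(0,\pi)$ containing
$\theta$.
\end{lem}

\begin{proof}
The lower bound follows from $g\ge\Lambda^{1-k}\max_i\kappa_i$. Let
$b\in\R^n$ be the value of $X$ at some boundary point. Since $dX=A$, we
have $|X-b|\le2\pi\Lambda$, and so $|h-\ip bx|\le2\pi\Lambda$. Applying
$\ma$ gives $|b|\le C$. Hence $h^2+|\n h|^2=|X|^2\le C$, and
$\|h\|_{C^2}\le C$. Now \eqref{eq} is concave and uniformly elliptic,
with a linear oblique boundary condition. For such problems a $C^2$ bound
implies a global $C^{2,\alpha}$ bound \cite[Theorem 1.1]{LT}. The
Schauder estimates \cite[Chapter 6]{GT} finish the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{thm-unique}}\label{sec4}

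We prove uniqueness first, because the degree argument uses it.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-unique}}]
Let $h_1,h_2$ be the support functions of two solutions. If $f$ is
rotational, we may assume by Corollary~\ref{cor-refl} that both are
rotational. The difference $w=h_1-h_2$ satisfies $Q^{ij}A_{ij}[w]=0$
with $Q^{ij}=\int_0^1F^{ij}(A[h_2+\tau w])\,d\tau$. Now apply
Lemma~\ref{rigid}.
\end{proof}

We use the homotopy invariance of Smale's mod $2$ degree \cite{Sm} in the
following form.

\begin{lem}\label{degree}
Let $\mathcal X,\mathcal Y$ be Banach spaces and let
$\mathcal O\subset\mathcal X\times[0,1]$ be relatively open. Let
$\Phi=\Phi(u,\tau):\mathcal O\to\mathcal Y$ be smooth, with $D_u\Phi$
Fredholm of index zero and $\Phi^{-1}(0)$ compact. If $\Phi(\cdot,0)$ has
exactly one zero and $D_u\Phi$ is invertible there, then $\Phi(\cdot,1)$
has a zero.
\end{lem}

\begin{proof}
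Fredholm maps are locally proper. So $\Phi^{-1}(0)$ has an open
neighborhood $U$ with $\overline U\subset\mathcal O$ and
$\Phi|_{\overline U}$ proper. By the Sard--Smale theorem there are
arbitrarily small $q\in\mathcal Y$ that are regular values of $\Phi|_U$
and of its restrictions to $\tau=0$ and $\tau=1$. For small such $q$, the
set $U\cap\Phi^{-1}(q)$ is a compact one-dimensional manifold with
exactly one boundary point on $\tau=0$. It therefore has a boundary point
on $\tau=1$. Let $q\to0$ and use properness.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Step 1. The homotopy.} We define a smooth path of angles
$\theta_\tau$ and of $G$-invariant positive functions $f_\tau$ on
$\mathbb S^n_{\theta_\tau}$, for $0\le\tau\le1$, with $f_0\equiv1$. In
cases (1) and (2), let $\theta_\tau=\theta$ and
$f_\tau=(e^{-ts}f)^\tau$. In case (3) we go through three stages,
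parametrized so that the whole path is smooth:
\begin{enumerate}
\item[(i)] the angle is $\pi/4$ and the function is $e^{t'(1-s)}$, with
$t'$ going from $0$ to $t$;
\item[(ii)] the function is $e^{t(1-s)}$, and the angle goes from $\pi/4$
to $\theta$;
\item[(iii)] the angle is $\theta$ and the function is
$e^{t(1-s)}f^{\tau'}$, with $\tau'$ going from $0$ to $1$.
\end{enumerate}
On $\mathbb S^n_{\theta_\tau}$ we look for $G$-invariant admissible
solutions of
\begin{equation}\label{path}
 \log\sigma_k(A[h]^{-1})-\ip{\ma(h)}x-\log f_\tau=0.
\end{equation}
A solution at $\tau=1$ proves the theorem. Indeed, $a=\ma(h)$ is fixed by
$G$ and satisfies $|a|\le\Lip(\log f)$ by Corollary~\ref{cor-refl}, and a
dilation of the hypersurface in Lemma~\ref{embed} satisfies \eqref{wcur}.

\smallskip
\textbf{Step 2. Estimates along the path.} A solution of \eqref{path}
solves \eqref{eq} with $g=e^{\ip{\ma(h)}x}f_\tau$. By
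Corollary~\ref{cor-refl},
\[
 |\ma(h)|\le\Lip(\log f)\le C(\theta)\|\log f\|_{C^1},
\]
and $\ma(h)=0$ in stages (i) and (ii). We claim that there is $\Lambda$
such that for all $\tau$ and all admissible solutions,
\begin{equation}\label{gap}
 \max\lmax\le\Lambda\quad\Longrightarrow\quad\max\lmax\le\Lambda/2.
\end{equation}

In cases (1) and (2), Theorem~\ref{est} bounds $\lmax$ uniformly, so any
large $\Lambda$ works. In case (2) we use here that
$\n_\mu\ip{\ma(h)}x=0$, so that $\n_\mu\log g=\tau(t+\n_\mu\log f)$.

In case (3) take $\Lambda=t^3$. Apply Theorem~\ref{est}\,(1) in stage
(i). In stages (ii) and (iii) apply Theorem~\ref{est}\,(3), with
$\theta_*=\theta$ and $K=K(n,\theta,\|\log f\|_{C^2})$. In every stage
$\max\lmax\le t^3$ implies $\max\lmax\le Ct^2$, with $C$ independent of
$t$. This gives \eqref{gap} for $t\ge t_0$. In all cases we may assume
that $\Lambda>r\coloneqq\binom nk^{1/k}$.

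\smallskip
\textbf{Step 3. The Fredholm map.} Let $D_\tau$ map
$\mathbb S^n_{\theta_\tau}$ onto the closed unit ball
$\overline B\subset\R^n$ by stereographic projection followed by a
dilation. It is conformal and commutes with $O(n)$. Write
\[
 h=(1-s\cos\theta_\tau)\,u\circ D_\tau.
\]
For every $\tau$, the Robin condition for $h$ becomes the homogeneous
Neumann condition for $u$. Let $\mathcal X$ consist of the $G$-invariant
$u\in C^{2,1/2}(\overline B)$ satisfying this condition, and let
$\mathcal Y$ consist of the $G$-invariant functions in
$C^{0,1/2}(\overline B)$. On
\[
 \mathcal O=\{(u,\tau):0<A[h]<\Lambda\sigma\}
\]
let $\Phi(u,\tau)$ be the left side of \eqref{path}, composed with
$D_\tau^{-1}$. This is a smooth map into $\mathcal Y$.

Up to a term of finite rank, $-D_u\Phi$ is a linear elliptic operator
$\mathcal L$ that commutes with $G$. For large $N$, the Neumann problem
for $\mathcal L-N$ is uniquely solvable in H\"older spaces
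\cite[Section 6.7]{GT}. By uniqueness, invariant data give invariant
solutions. So $D_u\Phi$ is a compact perturbation of an isomorphism
$\mathcal X\to\mathcal Y$, and has index zero. Zeros of $\Phi$ are smooth
by elliptic regularity. By \eqref{gap} and Lemma~\ref{higher}, they form
a compact subset of $\mathcal O$.

\smallskip
\textbf{Step 4. The starting point.} At $\tau=0$ the function $r\ell$ is
a solution. Any solution has $\ma(h)=0$ by Corollary~\ref{cor-refl}. By
Theorem~\ref{thm-unique} it equals $r\ell+\ip bx$, and $\ma(h)=0$ forces
$b=0$.

An element $w$ of the kernel of the linearization at $r\ell$ is smooth
and satisfies
\[
 \frac k{nr}(\Delta w+nw)+\ip{\ma(w)}x=0
\]
together with the Robin condition. Multiply by $\ip{\ma(w)}x$ and
integrate. The first term contributes nothing by Green's formula, so
$\ma(w)=0$. Lemma~\ref{rigid} with $Q=\sigma$ now gives $w=\ip bx$, and
hence $w=0$. So the linearization is invertible, and Lemma~\ref{degree}
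provides a solution at $\tau=1$.
\end{proof}

\section{Counterexamples}\label{sec5}

The function in the first example is the curvature of a complete convex
rotational graph asymptotic to a cylinder. For a systematic study of
rotational hypersurfaces with $k=1$, see Bueno--G\'alvez--Mira
\cite{BGM}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-example}\,(1)}]
For $p,\lambda>0$ let
\[
 S(p,\lambda)=\binom{n-1}kp^{-k}+\binom{n-1}{k-1}p^{1-k}\lambda^{-1}.
\]
This function is strictly decreasing in both variables. For $\beta>0$ and
$0<s\le1$ put
\[
 p_0=e^{-\beta s},\qquad
 \lambda_0=e^{-\beta s}\,\frac{s+\beta(1-s^2)}s,
\]
so that $(1-s^2)p_0'=s(p_0-\lambda_0)$. Define
\[
 f=S(p_0,\lambda_0)=e^{k\beta s}\left[\binom{n-1}k
 +\binom{n-1}{k-1}\frac s{s+\beta(1-s^2)}\right].
\]
This is smooth and positive on the closed hemisphere, and on the equator
\[
 -\n_\mu\log f=k\beta+\frac k{(n-k)\beta}.
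\]
As $\beta$ varies, the right side takes every value
$c\ge2k/\sqrt{n-k}$.

Suppose that \eqref{wcur} has a solution with $t=0$. By
Corollary~\ref{cor-refl}, $a=0$ and we may assume that $h=h(s)$. For
$0\le s<1$, the eigenvalues of $A$ are $p=h-sh'$, repeated $n-1$ times,
and $\lambda=p+(1-s^2)h''$. Thus
\[
 S(p,\lambda)=f,\qquad (1-s^2)p'=s(p-\lambda),\qquad p'(0)=0.
\]
The monotonicity of $S$ gives $(p-p_0)(\lambda-\lambda_0)\le0$ on
$(0,1)$. Consequently
\[
 \frac{1-s^2}2\,\frac d{ds}(p-p_0)^2
 =s\big[(p-p_0)^2-(p-p_0)(\lambda-\lambda_0)\big]\ge0.
\]
At the pole $A$ is a multiple of $\sigma$ and $f=\binom nke^{k\beta}$, so
$p-p_0\to0$ as $s\to1$. Hence $p=p_0$ on $(0,1)$. But then
$p'(0)=-\beta\ne0$, a contradiction.
\end{proof}

For obtuse angles, the obstruction comes from the interior estimate.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-example}\,(2)}]
Suppose that \eqref{wcur} has a solution $\Sigma$ with $t=-m\le-1$. After
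a dilation, its support function solves \eqref{eq} with
$g=e^{\ip ax+ms}f$. By Corollary~\ref{cor-refl}, $|a|\le\Lip(\log f)$.
The constants below are therefore independent of $m$ and $a$.

Let $b=|\cos\theta|/3$. The function $(s+b)\lmax$ attains its maximum in
$\{s>-b\}$, which lies in the interior of $\St$. There
$\varphi+|\n^2\varphi|\le Cm^2e^{mb/k}$. Lemma~\ref{interior} gives
\[
 \lmax\le Cm^2e^{mb/k}\qquad\text{on }\{s\ge0\}.
\]
On the other hand, by Maclaurin's inequality,
\[
 \det A\ge g^{-n/k}\ge C^{-1}e^{2nmb/k}\qquad\text{on }\{s\le-2b\}.
\]
By the divergence theorem,
$\int_{\St}s\det A=\int_\Sigma\ip\nu{E_{n+1}}$ is the area of the flat
face of the enclosed body, and so it is positive. Hence
\[
 C^{-1}e^{2nmb/k}\le\int_{\{s\le-2b\}}|s|\det A
 \le\int_{\{s\ge0\}}s\det A\le Cm^{2n}e^{nmb/k}.
\]
This bounds $m$ from above.
\end{proof}

The last part uses a second order expansion in the spirit of
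\cite[Section 4]{GG}. It was anticipated in \cite{MWW2} that such an
argument would apply once estimates without evenness were available.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-example}\,(3)}]
Rotational functions satisfy \eqref{mink}, so for $\theta\ge\pi/2$ the
claim follows from (1) and (2). Let $\theta<\pi/2$. Every admissible $h$
satisfies (cf.\ \cite[Section 5]{MWW2})
\begin{equation}\label{balance}
 \int_{\St}x_1H_j(A[h])=0,\qquad 1\le j\le n.
\end{equation}
Indeed, $j\sigma_j(A)=N^{il}(h_{il}+h\delta_{il})$, where the Newton
tensor $N^{il}=\p\sigma_j/\p A_{il}$ is divergence free and has $\mu$ as
an eigenvector on $\p\St$. Since $A[x_1]=0$, two integrations by parts
leave only $\int_{\p\St}N^{\mu\mu}(x_1\n_\mu h-h\n_\mu x_1)$, which
vanishes by the Robin condition.

Choose a smooth function $\eta\not\equiv0$, supported in $\{x_1>0\}$ and
orthogonal to $x_1,\dots,x_n$ in $L^2(\St)$. For small $\varepsilon>0$,
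the function $f_\varepsilon=(1+\varepsilon\eta)^{-1}$ is positive and
satisfies \eqref{mink}. Suppose that \eqref{cur} is solvable for
$f_\varepsilon$ along a sequence $\varepsilon\to0$. Translate the support
functions $h_\varepsilon$ so that $\ma(h_\varepsilon)=0$. By
Theorem~\ref{est}\,(1), Lemma~\ref{higher} and Theorem~\ref{thm-unique},
we have $h_\varepsilon\to r\ell$ in $C^3$, where $r=\binom nk^{1/k}$.

By Steps 3 and 4 of Section~\ref{sec4} with $G$ trivial, the map
$h\mapsto\log\sigma_k(A[h]^{-1})-\ip{\ma(h)}x$ has an invertible
derivative at $r\ell$. The inverse function theorem therefore gives
\[
 A[h_\varepsilon/r]=\sigma+B,\qquad |B|\le C\varepsilon.
\]
The equation reads
\begin{equation}\label{pert}
 H_n(\sigma+B)=(1+\varepsilon\eta)H_{n-k}(\sigma+B).
\end{equation}
Since $H_j(\sigma+B)=1+\frac jn\tr B+O(\varepsilon^2)$, we get
$\tr B=\frac nk\varepsilon\eta+O(\varepsilon^2)$. Multiply \eqref{pert}
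by $x_1$ and integrate. By \eqref{balance} and the choice of $\eta$,
\[
 0=\int_{\St}x_1\eta\,H_{n-k}(\sigma+B)
 =\frac{n-k}k\,\varepsilon\int_{\St}x_1\eta^2+O(\varepsilon^2).
\]
This is impossible for small $\varepsilon$, because
$\int_{\St}x_1\eta^2>0$.
\end{proof}

\end{document}
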